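\documentclass[prd,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Expulsion of an electric charge by a magnetic event in three-dimensional spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the scattering of a test particle of charge $q$ and mass $m$ by a magnetic event of charge $g$ and small size $\varepsilon$, including the passage through the light cone. The event may have any smooth profile of compact support, and the errors are bounded along the entire worldline. Let the particle be initially at rest at a distance $r_0$, and let $a=-qg/(2\pi m r_0)$. As $\varepsilon\to0$ the particle is expelled with an energy proportional to $(r_0/\varepsilon)^{a^2/(4+a^2)}$, with a coefficient that we find in closed form. For $|a|<2$ its transverse momentum tends to $ma/(1-a^2/4)$ whatever the profile, and at $|a|=2$ the regime changes. The spacetime angular momentum, previously taken to be conserved in this process, is not conserved: its boost component jumps by the universal amount $mr_0a^2/4$. The displacement of the charge to the position of the event, reported by Bunster and Mart\'{\i}nez, does not occur. The jump of the angular momentum is derived in the Appendix.
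\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the effect of a magnetic event on an electric charge in three-dimensional Minkowski spacetime. Such an event is a magnetic source localized in time as well as in space \cite{BBH,BGH}. Its retarded field fills its future light cone and diverges on that cone, which every charge coming from the past must cross.

The closest earlier work is that of Bunster and Mart\'{\i}nez \cite{BM}, and we know of no later treatment of the problem. Following \cite{BBH}, they equated the spacetime angular momenta on the two sides of the cone. They then integrated the resulting first-order equation numerically, representing the regularization by a small initial value of an angle. They concluded that a distant charge turns through a right angle and stops where the event took place. The crossing itself was not computed, so that the outgoing state was not related to the source.

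Several neighboring problems are well understood. The Euclidean one goes back to Poincar\'e \cite{Poincare}. Strictly inside the cone, the field of a point event is a uniform magnetic field on hyperbolic planes, and motion in such fields is integrable \cite{Comtet,Lim}. The leading kick given by three-dimensional radiation to a distant charge is also known \cite{Bosma}. These results do not cover the crossing, where the field becomes arbitrarily strong. For that we follow the strategy used for impulsive gravitational waves \cite{Steinbauer}: we solve the motion for an arbitrary smooth profile, and only then let its width shrink.

The outcome differs from that of \cite{BM}. The front of the wave carries the charge outward, and the final energy grows as a power of the inverse size of the event, with an exponent that depends continuously on the coupling. The front also transfers a finite angular momentum, even in the point limit. Consequently the exponent and the transverse momentum cannot be obtained by matching conserved quantities across the cone.

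The paper is organized as follows. Section \ref{sec2} describes the field of a smeared event. Section \ref{sec3} explains why the angular momentum does not suffice, and introduces two first integrals adapted to the front. Section \ref{sec4} integrates the equations of motion, with error bounds. The results are stated precisely in Sec.~\ref{sec5}. The angular momentum balance is worked out in the Appendix.

\section{Field of a smeared magnetic event}\label{sec2}

We use the conventions of \cite{BM}: $x^\mu=(t,x,y)$, signature $(-,+,+)$ and $\epsilon_{012}=1$. A dot denotes the derivative with respect to the proper time $s$. The particle obeys
\begin{equation}\label{lorentz}
m\ddot x_\mu=qF_{\mu\nu}\dot x^\nu,\qquad F_{\mu\nu}=\epsilon_{\mu\nu\rho}\partial^\rho\varphi .
\end{equation}
Let $\rho$ be a smooth function of compact support with $\int\rho\,d^3z=1$. Neither symmetry nor positivity is assumed. An event of size $\varepsilon$ has magnetic density $g\rho_\varepsilon$, with $\rho_\varepsilon(z)=\varepsilon^{-3}\rho(z/\varepsilon)$. Its retarded potential is
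\begin{equation}\label{phi}
\varphi(x)=\frac{g}{2\pi}\int\frac{\rho_\varepsilon(z)\,d^3z}{\sqrt{-(x-z)^2}},
\end{equation}
where the integral extends over the past of $x$.

Since $\rho$ is arbitrary, we may work in the frame in which the particle is initially at rest at $x=r_0$, $y=0$. We shift the origin of time by a multiple of $\varepsilon$ so that $z^0-|\mathbf z|\geq\varepsilon$ on the support of $\rho_\varepsilon$. The particle then feels no field until $t=r_0+\varepsilon$. We define
\begin{equation}
\kappa=\frac{qg}{2\pi},\qquad a=-\frac{\kappa}{mr_0},\qquad \lambda=\frac{a^2}{4},\qquad \nu=\frac{\lambda}{1+\lambda}=\frac{a^2}{4+a^2}.
\end{equation}

Except in Sec.~\ref{sec5}, we set $r_0=1$. We fix an arbitrary number $A$ and assume $0<|a|\leq A$. All constants implied by the symbol $O$ depend only on $\rho$ and $A$. We write $f\asymp f'$ when $f/f'$ lies between two such positive constants.

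Convenient coordinates are
\begin{equation}
v=t+x,\qquad \theta=\frac yv,\qquad u=\frac{\tau^2}{v},\qquad\text{where}\quad \tau^2=t^2-x^2-y^2 .
\end{equation}
Then $t-x=u+v\theta^2$, the metric is $-du\,dv+v^2d\theta^2$, and $\epsilon_{uv\theta}=v/2$. We write
\begin{equation}\label{psi}
\Psi\equiv-\frac qm\varphi=\frac{a}{\sqrt v}\,H(u,v,\theta).
\end{equation}
For a point event $H=u_+^{-1/2}$, where the subscript means that the function vanishes for negative argument.

Put $z_u=z^0-z^1$, $z_v=z^0+z^1$ and $z_y=z^2$. Then $-(x-z)^2=(v-z_v)(u-\zeta)$, and Eq.~(\ref{phi}) becomes
\begin{equation}\label{H}
H=\int\frac{\rho_\varepsilon(z)\,d^3z}{\sqrt{1-z_v/v}}\,(u-\zeta)_+^{-1/2},\qquad
\zeta=z_u+\frac{\theta^2z_v-2\theta z_y+z_y^2/v}{1-z_v/v}.
\end{equation}
The profile of the front in the direction of the particle is
\begin{equation}
h(u)=H(u,\infty,0)=\int\rho_\varepsilon(z)\,(u-z_u)_+^{-1/2}\,d^3z .
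\end{equation}
We also write $h_\theta(u)=H_\theta(u,\infty,0)$. Subscripts on $H$ and $\Psi$ denote partial derivatives.

We need bounds on $H$ for small $\varepsilon$ in the region $u\geq\varepsilon$, $v\geq2$, $|\theta|\leq1$. Rescale $z$ by $\varepsilon$ in (\ref{H}), and use $\zeta$ as an integration variable in place of $z_u$. This last change has unit Jacobian, and it gives
\begin{equation}
H=\varepsilon^{-1/2}\int f(\zeta;\varepsilon/v,\theta)\,(u/\varepsilon-\zeta)_+^{-1/2}\,d\zeta .
\end{equation}
The function $f$ is smooth and has uniformly bounded support in $\zeta$. Its integral $\mu(\varepsilon/v)=\int f\,d\zeta$ is independent of $\theta$, and $\mu(0)=1$. Expanding the kernel for large $u/\varepsilon$, and using its integrability for bounded $u/\varepsilon$, we find
\begin{equation}\label{Hexp}
\sqrt u\,H=\mu(\varepsilon/v)+O(\varepsilon/u).
\end{equation}
Derivatives with respect to $\varepsilon/v$ and $\theta$ act only on $f$, so the remainder obeys the same bound after such differentiations. Hence
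\begin{equation}\label{bounds}
\begin{gathered}
\sqrt u\,h=1+O(\varepsilon/u),\qquad H_v=O(\varepsilon v^{-2}u^{-1/2}),\qquad H_\theta=O(\varepsilon u^{-3/2}),\\
H-h=(\varepsilon+|\theta|)\,O(u^{-1/2}),\qquad H_\theta-h_\theta=(\varepsilon+|\theta|)\,O(\varepsilon u^{-3/2}).
\end{gathered}
\end{equation}

The shape of the event will enter the final energy through a single length. For a future-directed null vector $k$, define
\begin{equation}\label{estar}
\ln\varepsilon_*(k)=\int\!\!\int\rho_\varepsilon(z)\rho_\varepsilon(z')\,\ln|k\cdot(z-z')|\,d^3z\,d^3z' .
\end{equation}
Thus $\varepsilon_*(k)$ is the geometric mean duration of the event as seen along $k$. It is proportional to $\varepsilon$, and it is homogeneous of degree one in $k$. When no argument is shown we mean $k^\mu=(1,1,0)$.

For $u>\max(u_1,u_2)$ one has
\[
\int_{-\infty}^u(u'-u_1)_+^{-1/2}(u'-u_2)_+^{-1/2}\,du'=\ln\frac{(\sqrt{u-u_1}+\sqrt{u-u_2})^2}{|u_1-u_2|}.
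\]
Integrating this against $\rho_\varepsilon\rho_\varepsilon$ gives
\begin{equation}\label{W}
W(u)\equiv\int_{-\infty}^uh^2\,du'=\ln\frac{4u}{\varepsilon_*}+O(\varepsilon/u).
\end{equation}
The estimate holds for all $u\geq\varepsilon$, because both $W$ and the logarithm are bounded when $u/\varepsilon$ is bounded. Note that $W(\varepsilon)=0$.

\section{First integrals of the equations of motion}\label{sec3}

\subsection{Inside the cone of a point event}

For a point event, the angular momentum
\begin{equation}\label{J}
J_\mu=L_\mu-\kappa\frac{x_\mu}{\tau},\qquad L_\mu=m\,\epsilon_{\mu\nu\rho}x^\nu\dot x^\rho,
\end{equation}
is conserved inside the cone \cite{BBH,BM}. The motion there follows from Poincar\'e's argument (compare \cite{Lim}). The gradient of $\varphi$ is parallel to $x^\mu$, so $x\cdot\ddot x=0$ and $d^2(\tau^2)/ds^2=2$. With a suitable origin of $s$,
\begin{equation}\label{R}
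\tau^2=s(s+2R),\qquad L_\mu L^\mu=m^2R^2,\qquad J_\mu J^\mu=m^2R^2-\kappa^2,
\end{equation}
where $R\geq0$ is a constant.

Let $\mathsf J$ be the antisymmetric tensor dual to $J_\mu$, normalized so that its orbital part is $m(x^\mu\dot x^\nu-x^\nu\dot x^\mu)$. Its spin part annihilates $n=x/\tau$, and one finds $m\tau^2\dot n=\mathsf Jn$. Therefore, for $R>0$,
\begin{equation}
x(s)=\sqrt{s(s+2R)}\;\exp\left(\frac{\mathsf J}{2mR}\ln\frac{s}{s+2R}\right)n(\infty).
\end{equation}
For $R=0$ the worldline is a straight ray from the origin.

The eigenvalues of $\mathsf J$ are $0$ and $\pm\sqrt{m^2R^2-\kappa^2}$. Their real parts are smaller than $mR$ in absolute value, so $x(s)\to0$ as $s\to0$. Every interior worldline thus issues from the event itself, and none joins continuously to the worldline of an incoming charge with $r_0>0$. The smearing is therefore indispensable. But it breaks Lorentz invariance, so the conservation of $J_\mu$ across the front cannot be taken for granted.

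\subsection{Across the front}

We return to the smeared event and put $w=v\dot\theta$. The normalization of the velocity, and the $\theta$ and $v$ components of (\ref{lorentz}), read
\begin{equation}\label{eom}
\dot u\dot v=1+w^2,\qquad
\frac{d}{ds}(vw)=v(\Psi_u\dot u-\Psi_v\dot v),\qquad
v\ddot u=-2w^2-\Psi_\theta\dot u-2vw\Psi_v .
\end{equation}
By the first equation, $u$ and $v$ increase throughout the motion. We choose $s=t-1$ before the interaction. The data at $s=\varepsilon$ are then $u=\varepsilon$, $v=2+\varepsilon$, $\dot u=1$ and $\theta=w=0$.

Define
\begin{equation}
N=vw-a\sqrt v\,H,\qquad P=v\dot u,\qquad E=P-s-2 .
\end{equation}
Both $N$ and $E$ vanish at $s=\varepsilon$. Inserting (\ref{psi}) in (\ref{eom}), we obtain the exact relations
\begin{align}
dN&=-a\sqrt v\,(2H_v\,dv+H_\theta\,d\theta),\label{dN}\\
dE&=-(N+2av^{3/2}H_v)\,d\theta-av^{-1/2}H_\theta\,du .\label{dE}
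\end{align}
The derivative $H_u$, which is the large one in the front, has dropped out.

If $H$ depends only on $u$, then $N$ and $E$ are exact first integrals for any profile. They belong, respectively, to a null rotation and to a boost combined with a dilatation. Symmetries of these kinds have been used to integrate the motion in other backgrounds \cite{HI,AP}. In our case they are only approximate, and we must bound the right-hand sides of (\ref{dN}) and (\ref{dE}).

We shall also use $X=u/\dot u=\tau^2/P$. From $\dot v/v=(1+w^2)/P$ it follows, again exactly, that
\begin{equation}\label{dX}
d\ln\dot u=\frac{dE-w^2ds}{P},\qquad
dX=\left(1+\frac{\tau^2w^2}{P^2}\right)ds-\frac XP\,dE .
\end{equation}

\section{Complete integration of the equations of motion}\label{sec4}

From now on we set
\begin{equation}
R=1+\lambda,\qquad \xi=\frac{s}{s+2R},\qquad X_0=\frac{s(s+2R)}{s+2}.
\end{equation}
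The function $X_0$ satisfies $\dot X_0=1+a^2/(s+2)^2$. This is the equation for $X$ when $E=0$ and $\tau w=a$.

\subsection{Bounds along the worldline}

We use a continuity argument. Take an interval $\varepsilon\leq s\leq s_1$ on which the solution exists, and let
\begin{equation}\label{sigma}
\sigma=\sup_{\varepsilon\leq s\leq s_1}\xi^{-1/4}\left\{\varepsilon+|\theta|+\frac1{|a|}\left(|N|\sqrt{\frac uv}+\int_\varepsilon^s|dE|\right)\right\}.
\end{equation}
For $s_1=\varepsilon$ one has $\sigma=O(\varepsilon^{3/4})$. We assume that $\sigma\leq1/(1+A)$, and show that $\sigma$ is then much smaller, with constants independent of $s_1$.

The assumption gives $|\theta|\leq1$ and $|E|\leq1$. Hence the bounds (\ref{bounds}) apply, and
\[
P\asymp s+1,\qquad \xi\asymp s/P,\qquad d\xi\asymp ds/P^2 .
\]
Since $\tau w=a\sqrt u\,H+N\sqrt{u/v}$, we have
\begin{equation}\label{tw}
\tau w=a\left[\sqrt u\,h+O(\sigma\xi^{1/4})\right]=a\left[1+O(\sigma+\varepsilon/u)\right].
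\end{equation}

The equation for $X$ in (\ref{dX}) is linear. Its source term is bounded above and below, its integrating factor lies between $e^{-1}$ and $e$, and $X(\varepsilon)=\varepsilon$. Together with $d\ln u=ds/X$, this gives
\begin{equation}\label{rough}
X\asymp s,\qquad \varepsilon/u\leq(\varepsilon/s)^b\leq(\varepsilon/\xi)^b,
\end{equation}
for some $b>0$ that depends only on $\rho$ and $A$. We may decrease $b$. We take $b\leq1/2$ and, if $A<2$, also $b<1/2-A^2/(4+A^2)$.

Subtracting the equation for $X_0$ from that for $X$, we get
\[
d(X-X_0)=a^2\,O\big(\sigma+(\varepsilon/\xi)^b\big)\,d\xi+O(\xi)\,|dE| .
\]
The initial difference is $O(a^2\varepsilon)$. Therefore
\begin{equation}\label{XX}
X-X_0=|a|\,\xi\,O\big(\sigma+(\varepsilon/\xi)^b\big).
\end{equation}

The main step is to show that the quantity
\begin{equation}\label{I}
I=\frac{s+2}{\dot u}\,(s+2R)^{\lambda-1}\,e^{-\lambda W(u)}
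\end{equation}
is nearly constant, both in the front and behind it. We use (\ref{dX}), the relation $\dot W=uh^2/X$, and the identity
\[
\frac1{s+2}+\frac{\lambda-1}{s+2R}=\frac{\lambda s(s+4)}{(s+2)^2X_0}.
\]
They give
\begin{equation}\label{dI}
\frac{d\ln I}{ds}=-\frac{\dot E}{P}
+\frac1X\left[\frac{\tau^2w^2}{P^2}-\frac{a^2uh^2}{(s+2)^2}\right]
+\frac{\lambda s(s+4)}{(s+2)^2}\left[\frac{X-X_0}{XX_0}+\frac{1-uh^2}{X}\right].
\end{equation}
The first term integrates to $O(|a|\sigma)$. By (\ref{sigma}) and (\ref{tw}), the second contributes $O(a^2\sigma)\,\xi^{-3/4}d\xi$. By (\ref{rough}) and (\ref{XX}), the third contributes
\[
a^2\,O\big(\sigma+(\varepsilon/\xi)^b\big)\,d\xi+O(a^2)\,(\varepsilon/s)^b\,\frac{ds}{1+s}.
\]
These expressions are integrable over $0<s<\infty$, so that
\begin{equation}\label{varI}
\int|d\ln I|=|a|\,O(\sigma+\varepsilon^b).
\end{equation}

In particular $I\asymp1$. Equation (\ref{W}) gives $e^W\asymp u/\varepsilon\asymp s\dot u/\varepsilon$. Inserting this in (\ref{I}), we find $\dot u^{1+\lambda}\asymp(\varepsilon/\xi)^\lambda$, that is,
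\begin{equation}\label{udot}
\dot u\asymp(\varepsilon/\xi)^\nu .
\end{equation}

We can now improve the bound on each term of (\ref{sigma}). Let $\bar\nu=\min(\nu,1/4)$, so that $\dot u=O(\varepsilon^{\bar\nu}\xi^{-1/4})$. One has $\sqrt{u/v}=\dot u\sqrt{X/P}$ and $d\theta=w\dot u\,ds/P=O(|a|\dot u\,\xi^{-1/2})\,d\xi$. Hence
\begin{equation}\label{close}
\sqrt{u/v}=O(\varepsilon^{\bar\nu}\xi^{1/4}),\qquad
\int_\varepsilon^s|d\theta|=O(|a|\varepsilon^{\bar\nu}\xi^{1/4}).
\end{equation}
Next, Eq.~(\ref{dN}) can be written as
\begin{equation}\label{dN2}
dN=-2a\sqrt v\,H_v\,dv-a\,\frac{\tau w\,H_\theta}{P\sqrt u}\,du .
\end{equation}
By (\ref{bounds}), the two terms are $O(|a|\sqrt\varepsilon\,v^{-3/2})\,dv$ and $O(a^2\varepsilon u^{-2})\,du$. Thus $\int|dN|=O(|a|\sqrt\varepsilon+a^2)$. The coefficient of $d\theta$ in (\ref{dE}) is then $O(|a|)$, and the last term of that equation is $O(|a|\varepsilon u^{-3/2})\,du$. It follows that
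\[
\int_\varepsilon^s|dE|=|a|\,O\big(|a|\varepsilon^{\bar\nu}\xi^{1/4}+\sqrt\varepsilon\big).
\]

Collecting these bounds, and using $\varepsilon=O(\xi)$, we obtain $\sigma=O(|a|\varepsilon^{\bar\nu}+\varepsilon^{1/4})$. Therefore
\begin{equation}\label{delta}
\sigma=O(\delta),\qquad \delta\equiv|a|\varepsilon^\nu+\varepsilon^c,\qquad c=b/2 .
\end{equation}
The maximum of $|a|\varepsilon^\nu$ over $|a|\leq A$ is $O(|\ln\varepsilon|^{-1/2})$, so $\delta\to0$ uniformly in $a$. For small $\varepsilon$, then, $\sigma$ is less than half of its assumed bound. Since $\sigma$ is continuous in $s_1$, it never reaches that bound.

The estimates also keep the position and the velocity finite on bounded intervals of $s$. Hence the worldline exists for all $s$, and all the bounds above hold with $s_1=\infty$.

\subsection{The worldline and the limit $s\to\infty$}

The initial value of $I$ is $2(2R)^{\lambda-1}[1+O(a^2\varepsilon)]$. Since $v=P/\dot u$, Eq.~(\ref{varI}) yields
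\begin{equation}\label{vW}
v=2\,e^{\lambda W(u)}\left(1+\frac{s}{2R}\right)^{1-\lambda}\big[1+O(|a|\delta)\big]
\end{equation}
for all $s\geq\varepsilon$. Since $uv=XP$, Eq.~(\ref{XX}) yields
\begin{equation}\label{uv}
uv=s(s+2R)\big[1+O(|a|\delta_s)\big],\qquad \delta_s\equiv\delta+(\varepsilon/\xi)^b .
\end{equation}
Note that $\delta_s=O(\delta)$ as soon as $s\geq\sqrt\varepsilon$.

We insert (\ref{W}) in (\ref{vW}) and eliminate $u$ by means of (\ref{uv}). The result is
\[
v^{1+\lambda}=(8/\varepsilon_*)^\lambda R^{\lambda-1}s^\lambda(s+2R)\big[1+O(|a|\delta_s)\big].
\]
Thus
\begin{equation}\label{world}
v=\Gamma\,s^\nu(s+2R)^{1-\nu}\big[1+O(|a|\delta_s)\big],\qquad
u=\Gamma^{-1}s^{1-\nu}(s+2R)^{\nu}\big[1+O(|a|\delta_s)\big],
\end{equation}
with
\begin{equation}
\Gamma=(1+\lambda)^{2\nu-1}\,(8/\varepsilon_*)^\nu .
\end{equation}

By the preceding bounds and (\ref{dX}), the functions $\theta$, $N$, $E$, $X-X_0$ and $\ln\dot u$ have finite total variation, while $w\to0$. Hence $m\dot x^\mu$ has a limit $(p^0,p_x,p_y)$ as $s\to\infty$. From (\ref{world}) and $\dot y=\theta\dot v+w$ we get
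\begin{equation}\label{p}
p^0+p_x=m\Gamma\big[1+O(|a|\delta)\big],\qquad p_y=\theta_\infty\,(p^0+p_x).
\end{equation}

\subsection{Transverse motion}

It remains to find $\theta$. Equations (\ref{tw}), (\ref{uv}) and (\ref{world}) give
\begin{equation}\label{dtheta}
d\theta=\frac{\tau w}{\tau v}\,ds=\frac{a}{2R\Gamma}\,\xi^{-\nu-1/2}\big[1+O(\delta_s)\big]\,d\xi .
\end{equation}
The integration starts at $\xi\asymp\varepsilon$. Its character changes at $\nu=1/2$, that is, at $|a|=2$.

If $|a|\leq A<2$, the integral converges at $\xi=0$. By our choice of $b$, so does that of the error term. Using $R(1-2\nu)=1-\lambda$, we obtain
\begin{equation}\label{sub}
\theta=\frac{a}{(1-\lambda)\Gamma}\big[\xi^{1/2-\nu}+O(\delta)\big],\qquad
p_y=\frac{ma}{1-\lambda}\big[1+O(\delta)\big].
\end{equation}

If $|a|=2$, the integral is logarithmic, and $\delta\ln\varepsilon\to0$. Hence
\begin{equation}
p_y=\frac{ma}{4}\left[\ln\frac1\varepsilon+O(1)\right].
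\end{equation}

For fixed $|a|>2$, the deflection is produced within the front. Let $K$ be a large number. By (\ref{dtheta}), the range $s>K\varepsilon$ contributes to $\theta_\infty$ at most a constant times $\sqrt\varepsilon\,K^{1/2-\nu}$. In the range $s\leq K\varepsilon$ we use $d\theta=\tau w\,du/(P\sqrt{uv})$. Equations (\ref{tw}) and (\ref{vW}) then give
\[
d\theta=\frac a{\sqrt8}\,\big[h+o(u^{-1/2})\big]\,e^{-\lambda W/2}\,du,
\]
uniformly as $\varepsilon\to0$. By (\ref{rough}) and (\ref{udot}), this range ends at a value of $u/\varepsilon$ between $K^b$ and $O(K)$. Letting first $\varepsilon\to0$ and then $K\to\infty$, we find
\begin{equation}\label{B}
\theta_\infty=\sqrt\varepsilon\,[B+o(1)],\qquad
B=\frac{a}{\sqrt{8\varepsilon}}\int_0^\infty h\,e^{-\lambda W/2}\,du .
\end{equation}
The integral converges because $\lambda>1$. By scaling, $B$ depends only on $a$ and $\rho$. It is nonzero whenever $\rho\geq0$.

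\subsection{Limit $r_0\to\infty$}\label{far}

Because the estimates are uniform in $a$, we may also keep the event fixed and send the impact parameter to infinity, which is the limit emphasized in \cite{BM}. In our units, $a$ and $\varepsilon$ then tend to zero in a fixed ratio.

Since $a^2\ln\varepsilon=o(a)$, each of $\Gamma$, $R$ and $\xi^\nu$ equals $1+o(a)$. Moreover, $\delta_s$ is bounded for $s\leq1$ and tends to zero for $s\geq1$. We insert (\ref{world}) and (\ref{sub}) in $x=(v-u-v\theta^2)/2$ and $y=v\theta$. Uniformly in $s\geq\varepsilon$, this gives
\begin{equation}\label{line}
(x,y)=(1,\,as)+o(1+|a|s).
\end{equation}
Equations (\ref{p}) and (\ref{sub}), together with the mass-shell condition, give $p_x=o(ma)$ and $p_y=ma[1+o(1)]$. The charge drifts off along the tangent to the circle on which it started.

The quarter turn of \cite{BM} is an effect of the parametrization. The angle used there, which we call $\chi$, is defined by $x=t\cos\chi$ and $y=at\sin\chi/\sqrt{1+a^2}$. It is not the polar angle of the particle. For a charge that simply stays at rest at $x=r_0$, one has $\cos\chi=r_0/t$. Thus $\chi$ rises from $0$ toward $\pi/2$ in a time of order $r_0$, although nothing moves.

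\section{Conclusion}\label{sec5}

We restore $r_0$ and state what has been shown. Fix a smooth profile $\rho$ of compact support and unit integral, and a number $A$. There is a $c>0$ such that the following holds for all sufficiently small $\varepsilon/r_0$ and all $0<|a|\leq A$. The errors are measured by
\[
\delta=|a|(\varepsilon/r_0)^\nu+(\varepsilon/r_0)^c,\qquad \nu=\frac{a^2}{4+a^2},
\]
which tends to zero with $\varepsilon/r_0$, uniformly in $a$.

(i) \textit{Energy.} The worldline exists for all proper time, and its final momentum satisfies
\begin{equation}\label{main}
p^0+p_x=m\Gamma\,\big[1+O(|a|\delta)\big],\qquad
\Gamma=\left(1+\frac{a^2}{4}\right)^{\frac{a^2-4}{a^2+4}}\left(\frac{8r_0}{\varepsilon_*}\right)^{\frac{a^2}{a^2+4}},
\end{equation}
with $\varepsilon_*$ given by (\ref{estar}). As $\varepsilon\to0$ at fixed $a$, the charge is expelled radially, with energy asymptotic to $m\Gamma/2$.

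(ii) \textit{Transverse momentum.} As $\varepsilon\to0$ at fixed $a$,
\begin{equation}
\frac{p_y}{m}=
\begin{cases}
\dfrac{a}{1-a^2/4}+o(1), & |a|<2,\\[3mm]
\dfrac a4\ln\dfrac{r_0}{\varepsilon}+O(1), & |a|=2,\\[3mm]
\Gamma\sqrt{\varepsilon/r_0}\;[B+o(1)], & |a|>2,
\end{cases}
\end{equation}
with $B$ given by (\ref{B}). There is thus a critical impact parameter $|qg|/(4\pi m)$. Beyond it, the limit of $p_y$ is finite and independent of the structure of the event.

(iii) \textit{Angular momentum.} Initially $J_\mu=(0,0,-mr_0)$. As shown in the Appendix, the quantity (\ref{J}) has a limit as $s\to\infty$, which differs from the initial value by
\begin{equation}\label{jump}
\Delta J_\mu=\frac{\kappa^2}{4mr_0}\,\epsilon_{\mu\nu\rho}\,k^\nu\frac{\partial\ln\varepsilon_*(k)}{\partial k_\rho}+O(mr_0\delta),\qquad k^\mu=(1,1,0).
\end{equation}
In particular, $\Delta J_2\to\kappa^2/(4mr_0)$ for every profile. For a rotationally symmetric event the other two components tend to zero.

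(iv) \textit{Distant charges.} For a fixed event and $r_0\to\infty$, the charge leaves tangentially with momentum $p_y\sim-qg/(2\pi r_0)$. At no time is its distance from the position of the event less than $r_0[1-o(1)]$.

The jump (\ref{jump}) does not contradict Noether's theorem, since no smooth localized event is Lorentz invariant. It shows that the effect of this breaking survives when the event shrinks to a point. Smoothing the field in a Lorentz-invariant way would not restore the conservation law either. In that case $x\cdot\ddot x=0$ throughout, so that $R=r_0$ in (\ref{R}) and $J_\mu J^\mu$ decreases by $\kappa^2$. Such a field has magnetic sources along the whole cone, and it does not describe a localized event.

As in \cite{BM}, the charge has been treated as a test particle, with no radiation reaction. Within that description, the signatures of a magnetic event that do not depend on its profile are the exponent $\nu$, the transverse momentum beyond the critical impact parameter, and the jump of $J_2$.

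\appendix

\section{Angular momentum transferred by the front}

We again set $r_0=1$. In the coordinates $(u,v,\theta)$, the definition (\ref{J}) gives
\begin{align}
J_0-J_1&=m\left[N+a\sqrt v\,(H-u^{-1/2})\right],\label{Jm}\\
J_2&=\frac m2\,(u\dot v-P)-\theta\,(J_0-J_1),\label{J2}\\
J_0+J_1&=-2ma\sqrt{u/v}-(u/v+\theta^2)(J_0-J_1)-2\theta J_2 .\label{Jp}
\end{align}
The last line is the identity $J_\mu x^\mu=\kappa\tau$.

Let $s\to\infty$. By (\ref{Hexp}), the right-hand side of (\ref{Jm}) tends to $mN_\infty$, which is $O(m|a|)$. In (\ref{J2}) we use $u\dot v=X+\tau^2w^2/P$, where the last term tends to zero. We also have $X_0-s\to2\lambda$. Equations (\ref{XX}) and (\ref{delta}) then give
\begin{equation}\label{J2inf}
J_2(\infty)=m\left[-1+\lambda+O(|a|\delta)\right].
\end{equation}
By (\ref{close}), each term of (\ref{Jp}) is $O(m\delta)$. Hence
\begin{equation}\label{J01}
J_0(\infty)=\tfrac12mN_\infty+O(m\delta),\qquad J_1(\infty)=-\tfrac12mN_\infty+O(m\delta).
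\end{equation}

To find $N_\infty$ we integrate (\ref{dN2}). Its first term contributes $O(|a|\sqrt\varepsilon)$. In the second we insert
\[
\tau w=a\big[\sqrt u\,h+O(\delta)\big],\qquad H_\theta=h_\theta+O(\delta\,\varepsilon u^{-3/2}),\qquad \frac1P=\frac12+O(\delta+\xi).
\]
By (\ref{rough}), $\int\varepsilon u^{-2}\xi\,du=\int(\varepsilon/u)\,\xi\,ds/X=O(\varepsilon^b)$. Therefore
\begin{equation}\label{Ninf}
N_\infty=-\frac{a^2}{2}\int_0^\infty h\,h_\theta\,du+O(|a|\delta).
\end{equation}

At $v=\infty$, the variable $\zeta$ in (\ref{H}) equals $-k_\theta\cdot z$, where $k_\theta^\mu=(1+\theta^2,1-\theta^2,2\theta)$ is null. The calculation that led to (\ref{W}) applies equally to $k_\theta$, and it gives
\[
\int\left[H(u,\infty,\theta)^2-h(u)^2\right]du=-\ln\frac{\varepsilon_*(k_\theta)}{\varepsilon_*}.
\]
By (\ref{bounds}) we may differentiate under the integral sign at $\theta=0$. The polar angle $\alpha$ of $k_\theta$ satisfies $\theta=\tan(\alpha/2)$. Hence
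\[
\int_0^\infty h\,h_\theta\,du=-\partial_\alpha\ln\varepsilon_*,
\]
where the derivative is taken along $k^\mu=(1,\cos\alpha,\sin\alpha)$ at $\alpha=0$.

Equations (\ref{J2inf})--(\ref{Ninf}) now combine into
\begin{equation}\label{comp}
(\Delta J_0,\Delta J_1,\Delta J_2)=m\lambda\,\big(\partial_\alpha\ln\varepsilon_*,\;-\partial_\alpha\ln\varepsilon_*,\;1\big)+O(m\delta).
\end{equation}
The three operators $\epsilon_{\mu\nu\rho}k^\nu\partial/\partial k_\rho$ are tangent to the null cone. At $k^\mu=(1,1,0)$ they reduce to $\partial_\alpha$, $-\partial_\alpha$ and $k^\mu\partial/\partial k^\mu$. The last one gives $1$ when applied to $\ln\varepsilon_*$, because $\varepsilon_*$ is homogeneous of degree one. Thus (\ref{comp}) is Eq.~(\ref{jump}), and this homogeneity accounts for the universality of the jump in the boost component.

\end{document}
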